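\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{Proposition}[lemma]{Proposition}
\newtheorem{Corollary}[lemma]{Corollary}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{Definition}[lemma]{Definition}
\newtheorem{Example}[lemma]{\sc Example}
\newtheorem{Remark}[lemma]{\sc Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Cob}{\widehat{\Omega}}
\newcommand{\Br}{\widehat{\mathrm{B}}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Rb}{\overline{\mathcal{R}}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gr}{\mathrm{gr}}

\title{A short proof of the integration theorem for curved absolute $\mathcal{L}_\infty$-algebras}
\author{Claude}
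\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Roca i Lucio proved that the integration functor of curved absolute $\mathcal{L}_\infty$-algebras is a right Quillen functor, and deduced its Kan, fibration and Goldman--Millson properties. His proof rests on Le Grignou and Lejay's homotopy theory of non-conilpotent coalgebras. We prove the theorem directly, including the existence of both model structures and the Quillen equivalence between them. The tools are a change of generators, a successive approximation and a Poincar\'e lemma.
\end{abstract}

\maketitle

\section*{Introduction}

\textbf{Global picture.} Hinich \cite{Hin97a} and Getzler \cite{Get09} showed how to assemble the Maurer--Cartan elements of a nilpotent dg Lie or $\mathcal{L}_\infty$-algebra into a Kan complex. Buijs--F\'elix--Murillo--Tanr\'e \cite{BFMT20} and Robert-Nicoud--Vallette \cite{RNV20} represented this construction by a cosimplicial algebra. In his thesis \cite{RiL22a}, Roca i Lucio extended it to \textit{curved absolute} $\mathcal{L}_\infty$-algebras, whose structure includes the evaluation of arbitrary series of brackets. The central result is that the integration functor $\R$ belongs to a commuting triangle of Quillen adjunctions, and therefore has the expected homotopical properties. It consists of the first two theorems announced in Chapter 3 of the thesis; see also \cite{RiL22b}.

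\medskip

\textbf{Motivations.} The deduction in \cite{RiL22a} is brief because the difficulty lies in the model structures, which are imported from Le Grignou--Lejay \cite{LGL18}. There one describes cofree non-conilpotent coalgebras and their coderivations, transfers a model structure to coalgebras by means of cylinders, and analyses the complete bar construction to transfer it again to algebras. The later treatment \cite{LGRiL23}, valid in any characteristic, uses a coaction of the Barratt--Eccles operad and natural path objects. Subsequent work \cite{RiL23,PRiLY26} relies on these two sources. Campos and Fuentes \cite{CF26} have recently built a model structure on strict complete curved Lie algebras, with weak equivalences detected by the realization functor; it concerns a different category. Our aim is a proof of Roca i Lucio's theorem, model structures included, that needs no description of cofree coalgebras, no operadic diagonal, and no natural cylinder or path object.

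\medskip

\textbf{Framework.} We use the complete bar construction only through its universal property. All computations take place on the side of algebras, and there are three of them.
\begin{enumerate}
\item A morphism of free algebras with invertible linear part is invertible (Lemma \ref{lem:generators}).
\item Morphisms out of a cobar construction lift along surjective graded quasi-isomorphisms, one weight at a time (Lemma \ref{lem:approx}).
\item Freely adjoining elements $u$ and $du$ is a graded quasi-isomorphism (Lemma \ref{lem:poincare}).
\end{enumerate}
Together they give a factorization of morphisms between cobar constructions (Proposition \ref{prop:factor}). This one statement replaces the cylinder objects and also yields the Quillen equivalence.

Each ingredient has classical precedents. Splitting off contractible pairs of generators goes back to Sullivan \cite{Sul77}. It is applied to horns in \cite[Lemma 5.1]{RNV20} and in \cite{RiL22a}, and is related to the horn fillers of \cite{Get09,Ban17}. The induction in (2) is the obstruction argument of \cite{GM88,Hin97a,DR15,Rog20}. Statement (3) is the analogue of the acyclicity argument in \cite{Hin97b}. Making an $\infty$-morphism strict by changing coordinates is a device of \cite{LH03,Val20}. The use of small subcoalgebras follows \cite{Bou75,GG99}. Our contribution is to show that these devices suffice.

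\medskip

\textbf{Main results.} Write $\mathsf{Coalg}$ for the category of $u\mathcal{CC}_\infty$-coalgebras and $\mathsf{Alg}^{\mathsf{comp}}$ for the category of complete curved absolute $\mathcal{L}_\infty$-algebras. Consider the adjunctions
\[
\mathsf{sSet}\ \underset{\Rb}{\overset{C^c_*}{\rightleftarrows}}\ \mathsf{Coalg}\ \underset{\Br}{\overset{\Cob}{\rightleftarrows}}\ \mathsf{Alg}^{\mathsf{comp}},
\qquad\qquad
\mathsf{sSet}\ \underset{\R}{\overset{\mathcal{L}}{\rightleftarrows}}\ \mathsf{Alg}^{\mathsf{comp}}.
\]
A morphism $f$ of algebras is a \textit{weak equivalence} if $\Br f$ is a quasi-isomorphism.

\begin{theoremintro}[Theorems \ref{thm:coalg}, \ref{thm:alg}, \ref{thm:equiv} and \ref{thm:triangle}]\label{thm:A}
Injections and quasi-isomorphisms are the cofibrations and weak equivalences of a model structure on $\mathsf{Coalg}$. It transfers along $\Br$ to $\mathsf{Alg}^{\mathsf{comp}}$, where the fibrations are the surjections. The three adjunctions above are Quillen adjunctions and form a commuting triangle. Moreover, $\Cob\dashv\Br$ is a Quillen equivalence.
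\end{theoremintro}

\begin{theoremintro}[Theorem \ref{thm:integration}]\label{thm:B}
On all curved absolute $\mathcal{L}_\infty$-algebras, complete or not, $\R$ takes values in Kan complexes, turns surjections into Kan fibrations, and turns weak equivalences into weak homotopy equivalences. Graded quasi-isomorphisms of complete algebras are weak equivalences.
\end{theoremintro}

Only definitions are taken from \cite{RiL22a} and \cite{LGL18}. We do not treat the general cooperads of \cite{LGL18}, nor the applications to rational homotopy and deformation theory in \cite{RiL22a}.

\subsection*{Conventions}
We work with $\mathbb{Z}$-graded vector spaces over a field of characteristic zero, with homological degrees and Koszul signs. Linear maps have degree $0$ unless stated otherwise. Besides the Kan--Quillen model structure, we use the following general facts.

\begin{enumerate}
\item[(Q1)] The algebras over an $\aleph_1$-accessible monad on a locally $\aleph_1$-presentable category form a locally $\aleph_1$-presentable category. So does a full subcategory closed under limits and $\aleph_1$-filtered colimits. A presheaf on a locally presentable category that turns colimits into limits is representable. See \cite[Chapters 1 and 2]{AR94}.

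\item[(Q2)] \cite[Theorem 2.1.19]{Hov99} In a locally presentable category, let $\mathcal{W}$ be a class of maps closed under retracts and two-out-of-three, and let $I,J$ be sets of maps. Suppose $J\text{-cell}\subset\mathcal{W}\cap I\text{-cof}\subset J\text{-cof}$ and $I\text{-inj}\subset\mathcal{W}\cap J\text{-inj}$. Then $I$ and $J$ generate a model structure with weak equivalences $\mathcal{W}$.

\item[(Q3)] \cite[Theorem 11.3.2]{Hir03} Let $F\dashv G$ be an adjunction from such a model category to a locally presentable category. If $G$ sends relative $FJ$-cell complexes to weak equivalences, then the second category has a model structure whose weak equivalences and fibrations are created by $G$.

\item[(Q4)] \cite[Lemma 1.1.12 and Corollary 1.3.16]{Hov99} A right Quillen functor preserves weak equivalences between fibrant objects. If it also reflects them, and the derived unit is a weak equivalence on cofibrant objects, then it is part of a Quillen equivalence.
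\end{enumerate}

\section{Curved absolute $\mathcal{L}_\infty$-algebras}

This section spells out the definitions of \cite{RiL22a} and their formal consequences.

\subsection{Series of trees}
Let $\mathcal{C}=\mathrm{B}^{\mathrm{s.a}}u\mathcal{C}om$ be the semi-augmented bar construction \cite{HM12} of the unital commutative operad. Graded algebras over this curved cooperad are the algebras over the monad
\[
T(V)=\prod_{n,p\geq0}\big(\mathrm{Tree}(n,p)\otimes V^{\otimes n}\big)_{\mathbb{S}_n}.
\]
The finite-dimensional space $\mathrm{Tree}(n,p)$ is spanned by the rooted trees with $n$ numbered leaves and $p$ vertices. Each vertex has degree $-1$, and has either no inputs or at least two. We call $p$ the \textit{weight}, and write $T^{\geq p}(V)$ for the series of weight at least $p$. The unit identifies $V$ with the part of weight $0$, and the multiplication $\mu$ grafts trees.

The functor $T$ preserves injections, surjections, intersections of two subspaces, reflexive coequalizers and $\aleph_1$-filtered colimits. Indeed, tensor powers, $\mathbb{S}_n$-coinvariants and countable products all do.

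The pre-differential of $\mathcal{C}$ gives a natural operator $\partial$ of degree $-1$ on $T(V)$, which splits a vertex in two. The curvature of $\mathcal{C}$ gives a unary operation $\kappa=\pm l_2(l_0,-)$, a tree of weight $2$. We fix its sign so that the curvature axiom below reads $d^2=\kappa$. The axioms of a curved cooperad say that $\partial$ obeys the Leibniz rule for grafting, that $\partial$ kills the tree $\kappa$, and that
\begin{equation}\label{eq:curv}
\partial^2\tau=\kappa\circ\tau-\sum_i\tau\circ_i\kappa\qquad\text{for every tree }\tau.
\end{equation}

Given $x\colon V\to Y$ and a homogeneous map $e\colon V\to Y$, let $T(x;e)\colon T(V)\to T(Y)$ apply $e$ to one leaf and $x$ to the others, summing over the choice of the leaf.

\begin{Definition}[Curved absolute $\mathcal{L}_\infty$-algebra]
A \textit{pre-differential} on a $T$-algebra $(\g,\gamma)$ is a map $d$ of degree $-1$ such that
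\begin{equation}\label{eq:leibniz}
d\gamma=\gamma\big(\partial+T(\id;d)\big).
\end{equation}
A \textit{curved absolute $\mathcal{L}_\infty$-algebra}, or simply an \textit{algebra}, is a $T$-algebra with a pre-differential satisfying $d^2=\kappa$. Morphisms commute with $\gamma$ and $d$.
\end{Definition}

A \textit{derivation along} a $T$-algebra morphism $\varphi$ is a homogeneous map $F$ with $F\gamma=\gamma T(\varphi;F)$. On a free algebra $T(V)$, such a map is the same thing as its restriction to $V$. Likewise, pre-differentials on $T(V)$ correspond bijectively to maps $\delta\colon V\to T(V)$ of degree $-1$, through $d=\partial+\mu T(\mathrm{unit};\delta)$.

\begin{lemma}\label{lem:der}
Let $\varphi\colon\g\to\h$ be a $T$-algebra morphism, and let $\g$ and $\h$ carry pre-differentials. Then $d\varphi-\varphi d$ is a derivation along $\varphi$, and $d\kappa=\kappa d$. The map $d^2-\kappa$ is a derivation along $\id$. So is $d\sigma+\sigma d$, for any derivation $\sigma$ along $\id$ of degree $1$.
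\end{lemma}

\begin{proof}
Apply \eqref{eq:leibniz}. Since $\partial$ is natural, it cancels from $(d\varphi-\varphi d)\gamma$, leaving $\gamma T(\varphi;d\varphi-\varphi d)$. Since $\partial$ kills the tree $\kappa$, we get $d\kappa=\kappa d$. Odd operators acting on different leaves anticommute with each other and with $\partial$. Hence $d^2\gamma=\gamma(\partial^2+T(\id;d^2))$, which by \eqref{eq:curv} equals $\kappa\gamma+\gamma T(\id;d^2-\kappa)$. For the same reason, $(d\sigma+\sigma d)\gamma=\gamma T(\id;d\sigma+\sigma d)$.
\end{proof}

On a free $T$-algebra, the identities $d\varphi=\varphi d$ and $d^2=\kappa$ can therefore be checked on generators.

\subsection{The canonical filtration}
For an algebra $\g$, put $\W_p\g=\gamma(T^{\geq p}\g)$ and $\W_\infty\g=\bigcap_p\W_p\g$. Morphisms and pre-differentials preserve this filtration. A surjective morphism is surjective on each $\W_p$, and $\W_pT(V)=T^{\geq p}(V)$. The algebra $\g$ is \textit{complete} if $\g\to\lim_p\g/\W_p\g$ is bijective.

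\begin{lemma}\label{lem:filt}
Let $\g$ be an algebra.
\begin{enumerate}
\item If every term of $y\in T^{\geq1}(\g)$ has a leaf decorated in $\W_p\g$, then $\gamma(y)\in\W_{p+1}\g$.
\item The algebra $\g$ is complete if and only if $\W_\infty\g=0$. In general, $\g/\W_\infty\g$ is the universal complete algebra under $\g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a linear section $s$ of $\gamma$ sending $\W_p\g$ into $T^{\geq p}(\g)$. Then $\gamma(y)=\gamma\big(\mu T(s)y\big)$ by associativity, and $\mu T(s)y\in T^{\geq p+1}(\g)$.

(2) Given elements $\gamma(y_p)$ with $y_p\in T^{\geq p}(\g)$, the element $\gamma(\sum_py_p)$ is a limit of their partial sums. So $\g\to\lim_p\g/\W_p\g$ is always onto, and its kernel is $\W_\infty\g$. By (1), $\gamma$ descends to $\g/\W_\infty\g$, which is filtered by the subspaces $\W_p\g/\W_\infty\g$ and so is complete. Any morphism to a complete algebra kills $\W_\infty\g$.
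\end{proof}

By (1), $d^2=\kappa$ vanishes on $\gr_p\g=\W_p\g/\W_{p+1}\g$. A morphism $f$ is a \textit{graded quasi-isomorphism} if $\gr_pf$ is a quasi-isomorphism for all $p\geq0$.

\subsection{Coalgebras and the complete bar-cobar adjunction}

\begin{Definition}[$u\mathcal{CC}_\infty$-coalgebra]
A \textit{coalgebra} is a graded space $D$ with a map $\delta\colon D\to T(D)$ of degree $-1$ whose associated pre-differential satisfies $d^2=\kappa$. The resulting complete algebra is the \textit{complete cobar construction} $\Cob D$. A morphism of coalgebras is a linear map $f$ with $\delta f=T(f)\delta$. The weight $0$ component $d_0$ of $\delta$ squares to zero, and $(D,d_0)$ is the \textit{underlying complex}.
\end{Definition}

\begin{Remark}
These are the dg $\Omega\mathcal{C}$-coalgebras of \cite{RiL22a}. The operad $\Omega\mathcal{C}$ is free on the trees of positive weight, and the co-operations attached to these trees form, up to sign, the map $\delta-d_0$. Their compatibility with the differential of $\Omega\mathcal{C}$ is the equation $d^2=\kappa$ on $D$.
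\end{Remark}

A linear map $x\colon D\to\g$ extends to the $T$-algebra morphism $\hat x=\gamma T(x)$. Its \textit{defect} is $F_x=d\hat x-\hat xd$, a derivation along $\hat x$. Morphisms $\Cob D\to\g$ correspond to the maps $x$ whose defect vanishes on $D$. We call these maps \textit{twisting morphisms}. The \textit{linear part} of a morphism $\varphi\colon\Cob A\to\Cob B$ is the chain map $\varphi_0=\gr_0\varphi\colon A\to B$.

A colimit of coalgebras, formed in graded spaces, inherits a map $\delta$. The equation $d^2=\kappa$, and the vanishing of a defect, hold on it as soon as they hold on each term. Thus colimits in $\mathsf{Coalg}$ exist and are computed on underlying complexes, and $\Hom(\Cob(-),\g)$ turns them into limits. Sums and intersections of two subcoalgebras are subcoalgebras.

\begin{lemma}\label{lem:countable}
Let $A\subset D$ be a subcoalgebra and let $v\in D$. Some subcoalgebra $D'$ of countable dimension contains $v$. If $D/A$ is acyclic, then $D'$ can be chosen so that $(A+D')/A$ is acyclic.
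\end{lemma}

\begin{proof}
A series of trees involves only countably many vectors. So there are graded subspaces $D^0\subset D^1\subset\cdots$ of countable dimension with $v\in D^0$ and $\delta(D^n)\subset T(D^{n+1})$. If $D/A$ is acyclic, enlarge $D^{n+1}$ at each step so that every $z\in D^n$ with $d_0z\in A$ lies in $A+d_0D^{n+1}$. Take $D'=\bigcup_nD^n$.
\end{proof}

\begin{lemma}\label{lem:pres}
The categories $\mathsf{Coalg}$ and $\mathsf{Alg}^{\mathsf{comp}}$ are locally presentable.
\end{lemma}

\begin{proof}
Coalgebras of countable dimension are $\aleph_1$-presentable, because $T$ preserves $\aleph_1$-filtered colimits. By Lemma \ref{lem:countable}, every coalgebra is an $\aleph_1$-directed union of these.

The $T$-algebras with a pre-differential are the algebras over an $\aleph_1$-accessible monad on graded spaces with an endomorphism of degree $-1$. The conditions $d^2=\kappa$ and $\W_\infty=0$ pass to limits. They also pass to $\aleph_1$-filtered colimits, since membership in $\W_\infty$ is witnessed by countably many elements and equations. Apply (Q1).
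\end{proof}

By (Q1), for every algebra $\g$ there is a coalgebra $\Br\g$ with a natural bijection
\[
\Hom(D,\Br\g)\cong\Hom(\Cob D,\g).
\]
The \textit{complete bar construction} of \cite{RiL22a} has this universal property, so the two agree.

\section{Lifting and factorization}

This section contains the three computations and the factorization that they imply.

\subsection{Changing generators}

\begin{lemma}\label{lem:generators}
Let $\varphi\colon T(V)\to T(Y)$ be a $T$-algebra morphism. If its linear part $\varphi_0\colon V\to Y$ is bijective, then so is $\varphi$.
\end{lemma}

\begin{proof}
Both sides are complete for the weight filtration, and $\varphi$ induces $T(\varphi_0)$ on the associated graded.
\end{proof}

\begin{Example}[Discs]
For a graded space $U$, let $U'$ be a copy of $U$ with degrees lowered by one. Put
\[
D_U=U\oplus U',\qquad\delta u=u',\qquad\delta u'=\kappa(u).
\]
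Then $d^2u=\kappa(u)$ and $d^2u'=\kappa(u')$, so $D_U$ is a coalgebra, and it is acyclic. A map $x\colon D_U\to\g$ is twisting exactly when $x(u')=dx(u)$ for all $u$, since the equation for $u'$ then follows from $d^2=\kappa$ in $\g$. Hence
\begin{equation}\label{eq:disc}
\Hom(\Cob D_U,\g)\cong\Hom(U,\g).
\end{equation}
\end{Example}

\begin{Proposition}\label{prop:split}
Let $A\subset D$ be a subcoalgebra with $D/A$ acyclic. Choose $U\subset D$ mapping isomorphically onto a complement of the cycles of $D/A$. For every algebra $\g$, restriction is a bijection
\[
\Hom(\Cob D,\g)\cong\Hom(\Cob A,\g)\times\Hom(U,\g).
\]
\end{Proposition}

\begin{proof}
By \eqref{eq:disc}, the inclusions of $A$ and $U$ define a morphism $\Cob(A\oplus D_U)\to\Cob D$. Its linear part sends $u'$ to $d_0u$, so it is a bijection onto $A\oplus U\oplus d_0U=D$. By Lemma \ref{lem:generators}, the morphism is an isomorphism.
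\end{proof}

\begin{Corollary}\label{cor:fib}
A morphism $f$ of algebras is surjective if and only if $\Br f$ has the right lifting property with respect to injective quasi-isomorphisms.
\end{Corollary}

\begin{proof}
By Proposition \ref{prop:split}, such a lifting problem amounts to lifting a linear map with source $U$ along $f$. Every $U$ occurs, by taking the inclusion $0\subset D_U$.
\end{proof}

\subsection{Successive approximations}

\begin{lemma}\label{lem:approx}
Let $f\colon\g\to\h$ be a surjective graded quasi-isomorphism of complete algebras, and let $A\subset D$ be a subcoalgebra. Let $x\colon D\to\g$ be a linear map such that $x|_A$ and $fx$ are twisting and $F_x(D)\subset\W_p\g$. Then there is a twisting morphism $y\colon D\to\g$ with
\[
y|_A=x|_A,\qquad fy=fx,\qquad y\equiv x\pmod{\W_p\g}.
\]
\end{lemma}

\begin{proof}
Let $K$ be the kernel of $\gr_pf$. It is acyclic, because $\gr_pf$ is a surjective quasi-isomorphism. The defect $F=F_x$ vanishes on $A$ and satisfies $fF=0$, so it induces a map $\bar F\colon D/A\to K$ of degree $-1$. We have the Bianchi identity
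\[
dF+Fd=d^2\hat x-\hat xd^2=\kappa\hat x-\hat x\kappa=0.
\]
Since $F$ is a derivation, Lemma \ref{lem:filt}(1) gives $F(T^{\geq1}D)\subset\W_{p+1}\g$. Restricting the identity to $D$ thus gives $d\bar F+\bar Fd_0=0$. As $K$ is contractible, $\bar F=d\bar\varepsilon-\bar\varepsilon d_0$ for some $\bar\varepsilon\colon D/A\to K$. Since $f$ is surjective on $\W_{p+1}$, we can lift $\bar\varepsilon$ to a map $\varepsilon\colon D\to\W_p\g\cap\ker f$ vanishing on $A$.

Every term of $T(x)-T(x-\varepsilon)$ has a leaf decorated in the image of $\varepsilon$. By Lemma \ref{lem:filt}(1), the extensions of $x$ and $x-\varepsilon$ therefore agree modulo $\W_{p+1}\g$ on $T^{\geq1}(D)$. So, on $D$,
\[
F_{x-\varepsilon}\equiv F_x-(d\varepsilon-\varepsilon d_0)\equiv0\pmod{\W_{p+1}\g}.
\]
Iterating gives maps $x_p=x,x_{p+1},\ldots$ with $F_{x_q}(D)\subset\W_q\g$ and $x_{q+1}\equiv x_q$ modulo $\W_q\g$. They converge to a map $y$, since $\g$ is complete. We have $y|_A=x|_A$, and $fy=fx$ because $\h$ is complete. Finally $F_y\equiv F_{x_q}\equiv0$ on $D$ modulo $\W_q\g$ for all $q$, so $y$ is twisting.
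\end{proof}

\begin{Corollary}\label{cor:trivfib}
If $f$ is a surjective graded quasi-isomorphism of complete algebras, then $\Br f$ has the right lifting property with respect to all injections.
\end{Corollary}

\begin{proof}
Solve the adjoint lifting problem by a linear map $x$, and apply the lemma with $p=0$.
\end{proof}

\subsection{A Poincar\'e lemma}
For a complete algebra $\g$ and a graded space $U$, let $\g\langle U\rangle$ be the coproduct of $\g$ and $\Cob D_U$ in $\mathsf{Alg}^{\mathsf{comp}}$. Let $i\colon\g\to\g\langle U\rangle$ be the canonical map, and let $r$ be its retraction that sends $U$ to $0$.

\begin{lemma}\label{lem:poincare}
The morphisms $i$ and $r$ are graded quasi-isomorphisms.
\end{lemma}

\begin{proof}
For a graded space $Y$, write $S(Y)=T(Y\oplus D_U)=\prod_{m\geq0}S_m(Y)$, where $m$ counts the leaves decorated in $D_U$. Consider the $T$-algebra morphisms
\[
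a,b\colon S(T\g)\rightrightarrows S(\g)
\]
that are the identity on $D_U$, and that are given on the generators $T\g$ by $\gamma$ and by the inclusion $T\g\subset S(\g)$, respectively. They have a common section, and $T$ preserves reflexive coequalizers. So $E=\operatorname{coker}(a-b)$ is a $T$-algebra, and it is the coproduct of the $T$-algebras $\g$ and $T(D_U)$.

Give $S(\g)$ the pre-differential extending $d_\g$ on $\g$ and $\delta$ on $D_U$. Do the same for $S(T\g)$, using the linear operator $\partial+T(\id;d_\g)$ on the generators $T\g$. Then $a$ and $b$ commute with $d$ on generators, by \eqref{eq:leibniz} for $a$ and by construction for $b$. So $d$ descends to $E$. The derivation $d^2-\kappa$ of $E$ vanishes on $\g$ and on $D_U$, hence everywhere. By Lemma \ref{lem:der}, $E$ is the coproduct of $\g$ and $\Cob D_U$ among all algebras. Thus $\g\langle U\rangle=E/\W_\infty E$, which has the same associated graded as $E$.

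Let $\sigma$ be the derivation of $S(Y)$ with $\sigma(u')=u$ and $\sigma(U)=\sigma(Y)=0$. It commutes with $a$ and $b$, so it descends to $E$. The derivation $d\sigma+\sigma d$ of $S(\g)$ is zero on $\g$ and is the identity on $D_U$. It therefore acts on $S_m(\g)$ as multiplication by $m$.

The maps $a,b,d,\sigma$ respect the product over $m$. Hence $E=\prod_mE_m$, with $E_0=\g$. Let $H$ be the operator equal to $\sigma/m$ on $E_m$ for $m\geq1$, and to $0$ on $E_0$. Then
\[
dH+Hd=\id-ir\qquad\text{on }E.
\]
The operator $H$ is induced by a weight-preserving operator on $S(\g)$, and $\W_pE$ is the image of $T^{\geq p}(\g\oplus D_U)$. So $H$ preserves the filtration. Since also $ri=\id$, the maps $\gr_pi$ and $\gr_pr$ are inverse homotopy equivalences.
\end{proof}

\subsection{Morphisms of cobar constructions}

\begin{Proposition}[Factorization]\label{prop:factor}
Every morphism $\varphi\colon\Cob A\to\Cob B$ factors as
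\[
\Cob A\xrightarrow{\ \Cob j\ }\Cob M\xrightarrow{\ q\ }\Cob B,
\]
where $j$ is an injective morphism of coalgebras and $q_0$ is a quasi-isomorphism. If $\varphi=\Cob f$ for a morphism of coalgebras $f$, then $q_0$ is a morphism of coalgebras and $f=q_0j$.
\end{Proposition}

\begin{proof}
Let $U=sA$. The formula $e(a)=(sa)'+s(d_0a)$ defines an injective chain map $e\colon A\to D_U$. By Lemma \ref{lem:poincare}, the retraction
\[
r\colon\Cob(B\oplus D_U)=(\Cob B)\langle U\rangle\longrightarrow\Cob B
\]
is a surjective graded quasi-isomorphism. It is obtained by applying $T$ to the projection onto $B$.

The linear map $x=\varphi|_A+e\colon A\to\Cob(B\oplus D_U)$ satisfies $rx=\varphi|_A$. Its defect lies in $\W_1$, because $\varphi_0+e$ is a chain map. Apply Lemma \ref{lem:approx} with $p=1$ and the zero subcoalgebra. We obtain a morphism $\psi\colon\Cob A\to\Cob(B\oplus D_U)$ with $r\psi=\varphi$, whose linear part $\varphi_0+e$ is injective.

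Choose a complement $N$ of $\psi_0(A)$ in $B\oplus D_U$, and put $M=A\oplus N$. Let $\theta\colon T(M)\to T(B\oplus D_U)$ be the $T$-algebra morphism given by $\psi$ on $A$ and by the inclusion on $N$. It is an isomorphism by Lemma \ref{lem:generators}. Transporting $d$ along $\theta$ makes $M$ a coalgebra. The inclusion $j\colon A\to M$ satisfies $T(j)=\theta^{-1}\psi$, so it is a morphism of coalgebras. Put $q=r\theta$. Then $q\,\Cob j=\varphi$, and $q_0=r_0\theta_0$ is a quasi-isomorphism.

If $\varphi=\Cob f$, then $q$ sends both $A$ and $N$ into $B$. Hence $q=T(q_0)$, and $q_0$ is a morphism of coalgebras.
\end{proof}

\section{Model category structures}

We now derive the model structures from the previous section by formal arguments.

\begin{theorem}\label{thm:coalg}
The category $\mathsf{Coalg}$ has a cofibrantly generated model structure whose cofibrations are the injections and whose weak equivalences are the quasi-isomorphisms. A morphism with the right lifting property with respect to all injections is a quasi-isomorphism.
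\end{theorem}

\begin{proof}
Let $I$ be a set of representatives of the injections between coalgebras of countable dimension, and let $J\subset I$ consist of the quasi-isomorphisms. Colimits are computed on complexes. So maps in $I$-cof are injections, and maps in $J$-cell are injective quasi-isomorphisms.

Conversely, let $A\subsetneq D$ be a subcoalgebra, and apply Lemma \ref{lem:countable} to some $v\notin A$. The inclusion $A\subset A+D'$ is a pushout of $A\cap D'\subset D'$, which belongs to $I$. If $D/A$ is acyclic, this map can be taken in $J$, and then $D/(A+D')$ is acyclic again. Acyclicity of the quotient also passes to increasing unions. By transfinite induction, injections belong to $I$-cell and injective quasi-isomorphisms belong to $J$-cell.

Finally, let $f$ be in $I$-inj, so that it lifts against all injections. Write $f=q_0j$ as in Proposition \ref{prop:factor}. Lifting against $j$ exhibits $f$ as a retract of $q_0$, so $f$ is a quasi-isomorphism. Now (Q2) applies.
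\end{proof}

\begin{theorem}\label{thm:alg}
The category $\mathsf{Alg}^{\mathsf{comp}}$ has a model structure whose weak equivalences and fibrations are created by $\Br$. The fibrations are the surjections, and every graded quasi-isomorphism is a weak equivalence.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:trivfib} and Theorem \ref{thm:coalg}, surjective graded quasi-isomorphisms are weak equivalences. In particular $r\colon\g\langle U\rangle\to\g$ is a weak equivalence, and hence so is its section $i$.

Let $f\colon\g\to\h$ be any morphism. Taking for $U$ the graded space underlying $\h$, we factor $f$ as
\[
\g\xrightarrow{\ i\ }\g\langle\h\rangle\xrightarrow{\ \pi\ }\h,
\]
where $\pi$ is the identity on $U$ and so is surjective. If $f$ is a graded quasi-isomorphism, then so is $\pi$, by Lemma \ref{lem:poincare}. Then $\pi$ and $f$ are weak equivalences.

If $f$ is a relative $\Cob J$-cell complex, it lifts against $\pi$ by Corollary \ref{cor:fib}. So it is a retract of $i$, and hence a weak equivalence. The model structure therefore exists by (Q3), and Corollary \ref{cor:fib} identifies its fibrations.
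\end{proof}

\begin{theorem}\label{thm:equiv}
The adjunction $\Cob\dashv\Br$ is a Quillen equivalence.
\end{theorem}

\begin{proof}
All algebras are fibrant and $\Br$ creates weak equivalences. By (Q4), it suffices to show that the unit $\eta\colon D\to Z=\Br\Cob D$ is a quasi-isomorphism. The counit $\epsilon\colon\Cob Z\to\Cob D$ satisfies $\epsilon_0\eta=\id$, so $\epsilon_0$ is surjective in homology.

Factor $\epsilon=q\,\Cob j$ by Proposition \ref{prop:factor}, and let $\rho\colon M\to Z$ be adjoint to $q$. Then $\rho j$ is adjoint to $\epsilon$, so $\rho j=\id_Z$. Thus $j$ is injective in homology, and so is $\epsilon_0=q_0j$. Therefore $\epsilon_0$ and $\eta$ are quasi-isomorphisms.
\end{proof}

\section{The integration functor}

We recall the definition of $\R$ and complete the proofs of Theorems \ref{thm:A} and \ref{thm:B}.

\medskip

The definition in \cite{RiL22a} starts from a cosimplicial coalgebra $C^c_*(\Delta^\bullet)$. It is obtained by applying the homotopy transfer formulas of \cite{HM12} to Dupont's simplicial contraction \cite{Dup76} of polynomial forms onto cochains, and dualizing. We use only that its underlying cosimplicial complex is that of normalized chains, so what follows holds for any cosimplicial coalgebra with this property. Put
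\[
\Rb(D)_n=\Hom\big(C^c_*(\Delta^n),D\big),\qquad\R(\g)_n=\Hom\big(\Cob C^c_*(\Delta^n),\g\big).
\]
The second formula makes sense for every algebra $\g$. The left adjoints $C^c_*$ and $\mathcal{L}$ are the left Kan extensions of $C^c_*(\Delta^\bullet)$ and $\Cob C^c_*(\Delta^\bullet)$ along the Yoneda embedding.

\begin{theorem}\label{thm:triangle}
There are natural isomorphisms $\R\cong\Rb\,\Br$ and $\mathcal{L}\cong\Cob\,C^c_*$, and the three adjunctions are Quillen adjunctions.
\end{theorem}

\begin{proof}
The first isomorphism is the universal property of $\Br$, and it holds for all algebras. The second follows by taking left adjoints. Since colimits of coalgebras are computed on complexes, the complex underlying $C^c_*(X)$ is the normalized chain complex of $X$. So $C^c_*$ sends monomorphisms to injections and weak homotopy equivalences to quasi-isomorphisms. It is therefore left Quillen. So is $\Cob$, by Theorem \ref{thm:alg}, and so is their composite.
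\end{proof}

\begin{theorem}\label{thm:integration}
Let $f\colon\g\to\h$ be a morphism of curved absolute $\mathcal{L}_\infty$-algebras, not assumed complete.
\begin{enumerate}
\item All horns in $\R(\g)$ have fillers.
\item If $f$ is surjective, then $\R(f)$ is a Kan fibration.
\item If $f$ is a weak equivalence, then $\R(f)$ is a weak homotopy equivalence. This applies in particular when $\g$ and $\h$ are complete and $f$ is a graded quasi-isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary \ref{cor:fib} does not assume completeness, so $\Br$ sends every surjection to a fibration. Applied to $\g\to0$, this shows that $\Br\g$ is fibrant, because $\Br0$ is the terminal coalgebra. Now $\R\cong\Rb\,\Br$, and $\Rb$ is right Quillen. This gives (1) and (2), and it gives the first claim of (3) by (Q4). The last claim follows from Theorem \ref{thm:alg}.
\end{proof}

\begin{Remark}[Canonical horn fillers]
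Parts (1) and (2) can also be read off directly from Proposition \ref{prop:split}. For the inclusion $\Lambda^n_k\subset\Delta^n$, take $U$ to be spanned by the top simplex. This gives a bijection
\[
\R(\g)_n\cong\Hom\big(\Lambda^n_k,\R(\g)\big)\times\g_n,
\]
natural in $\g$, for $n\geq1$ and $0\leq k\leq n$. It is the description of fillers obtained in \cite{RiL22a} for complete algebras, here valid for all algebras.
\end{Remark}

\end{document}
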